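# A short proof of Kashima's theorem on 2-factors with few cycles in claw-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kashima proved that a claw-free graph $G$ of order $n$ has a 2-factor with at most $k$ cycles if $\sigma_{k+1}(G)\ge n$ and every independent set $I$ satisfies $|I|\le\delta_G(I)-1$. We give a self-contained proof of about one page. It works directly in $G$ and uses no closure, line graphs or matching theory.

## 1. Introduction

Graphs are finite, simple and have at least one vertex. We write $|G|$ for the order of $G$, and $N(v)$, $N[v]$ and $d(v)$ for the neighbourhood, closed neighbourhood and degree of a vertex $v$ in $G$. A graph is *claw-free* if it has no induced $K_{1,3}$. A *2-factor* is a spanning 2-regular subgraph.

For a nonempty independent set $I$, let $\delta_G(I)=\min_{v\in I}d(v)$. Let $\sigma_k(G)$ be the least degree sum of an independent set of $k$ vertices, with $\sigma_k(G)=\infty$ if there is no such set. We consider the condition

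$$|I|\le \delta_G(I)-1\quad\text{for every nonempty independent set } I \text{ of } G. \tag{$*$}$$

**Theorem 1** (Kashima [4, Theorem 7]). *Let $k$ be a positive integer and let $G$ be a claw-free graph of order $n$. If $\sigma_{k+1}(G)\ge n$ and $G$ satisfies $(*)$, then $G$ has a 2-factor with at most $k$ cycles.*

### Previous work

Niessen [6] proved that every graph with $\delta(G)\ge\alpha(G)+1$ has a 2-factor. Kashima [3] showed that $(*)$ suffices, and conjectured that Theorem 1 holds without claw-freeness. Fronček, Ryjáček and Skupień [1] had earlier obtained the conclusion of Theorem 1 for claw-free graphs under a stronger degree sum condition, with lower bounds on the order and minimum degree in place of $(*)$. For arbitrary graphs, Kouider and Lonc [5] proved that $\sigma_{k+1}(G)\ge n$ gives a cover of $V(G)$ by at most $k$ cycles, edges and vertices, not necessarily disjoint. The degree sum bound in Theorem 1 is best possible [4].

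To our knowledge, the only previous proof of Theorem 1 is the one in [4]. It relies on five earlier results:

- Ryjáček's theorem that the closure of a claw-free graph is the line graph of a triangle-free graph [9];
- the theorem of Ryjáček, Saito and Schelp on 2-factors under closure [10];
- the correspondence of Gould and Hynds between 2-factors of line graphs and dominating systems [2];
- the existence of a 2-factor under $(*)$ [3];
- Hall's theorem.

It then analyses an extremal dominating system through five claims and three cases.

### What is new

We prove Theorem 1 in full without using these or any other outside results. The proof treats the hypotheses separately. Let $p(G)$ be the least number of disjoint cycles, edges and single vertices needed to partition $V(G)$.

- Lemma 2 bounds $p(G)$ for claw-free graphs and does not use $(*)$.
- Lemma 3 shows that, under $(*)$, every optimal partition is already a 2-factor. It does not use claw-freeness.

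Lemma 2 is equivalent to Theorem 15 of [4], which is obtained there by modifying the whole proof of Theorem 1. Our main contribution is a short direct induction for it. Lemma 3 then reverses the order of deduction. As a by-product, we remove claw-freeness from one of the corollaries in [4] (Corollary 4 below).

The proof builds on some known ideas. Removing a cycle through the closed neighbourhood of an end of a longest path is Pósa's argument for $p(G)\le\alpha(G)$ [7]. Statement (1) below is a single Pósa rotation [8], applied to a standard extremal path; see [11] for a recent use of such a path. Statement (3) extends the vertex-insertion lemma of [3] to partitions that may contain edges and single vertices.

## 2. The proof

A *weak cycle* is a cyclically ordered list $u_1\dots u_t$ of $t\ge1$ distinct vertices in which the successor $u^+$ of each vertex $u$ lies in $N[u]$. Thus it is an oriented cycle, an edge (whose ends succeed each other), or a single vertex (with $u^+=u$). So $p(G)$ is the least number of weak cycles that partition $V(G)$.

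Let $u$ lie on a weak cycle $C$, and let $w\notin V(C)$ be adjacent to both $u$ and $u^+$. Placing $w$ immediately after $u$ gives a larger weak cycle. We call this *inserting* $w$.

**Lemma 2.** *Every claw-free graph $G$ has an independent set $I$ with $|I|\ge p(G)$ and $\sum_{w\in I}d(w)<|G|$.*

*Proof.* We use induction on $|G|$. Among all longest paths $x_1\dots x_m$ of $G$, choose one for which
$$t=\max\{i: x_i\in N[x_1]\}$$
is as large as possible. Put $v=x_1$ and $X=\{x_1,\dots,x_t\}$. Since the path is longest, $N[v]\subseteq X$. Moreover:

> **(1)** If $1\le i<t$ and $x_{i+1}\in N(v)$, then $N(x_i)\subseteq X$.

Indeed, $x_ix_{i-1}\dots x_1x_{i+1}\dots x_m$ is also a longest path, so it contains all neighbours of $x_i$. By the choice of $t$, they are among its first $t$ vertices, and these vertices form $X$.

Start with the weak cycle $x_1\dots x_t$ and insert vertices for as long as possible. The resulting weak cycle $C$ contains $x_1,\dots,x_t$ in this cyclic order, and:

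> **(2)** For every $u\in V(C)$, no vertex outside $C$ is adjacent to both $u$ and $u^+$.

If $C$ spans $G$, take $I=\{v\}$. Otherwise, let $I'$ be the independent set given by induction for $G'=G-V(C)$, and put $I=I'\cup\{v\}$. Since $N[v]\subseteq V(C)$, the set $I$ is independent, and $|I|\ge p(G')+1\ge p(G)$.

We claim that *no vertex of $C$ other than $x_t$ has two neighbours in $I$.* Suppose that $u\in V(C)\setminus\{x_t\}$ has distinct neighbours $a,b\in I$, where $a\in I'$. By (2), $u^+\notin N[a]$; in particular $u^+\ne u$. Since $u,a,b,u^+$ do not induce a claw, $u^+\in N[b]$. By (2) again, $b$ lies on $C$, so $b=v$. Hence both $u$ and $u^+$ lie in $N[v]\subseteq X$. It follows that $u=x_i$ and $u^+=x_{i+1}\in N(v)$ for some $i<t$. Now (1) gives $a\in X$, a contradiction. This proves the claim.

The vertex $x_t$ has at most two neighbours in $I$, because $G$ is claw-free, and $v$ has none. With the claim, this gives
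$$\sum_{u\in V(C)}|N(u)\cap I|\le |V(C)|.$$
Since $v$ has no neighbour in $G'$, we conclude that
$$\sum_{w\in I}d(w)=\sum_{u\in V(C)}|N(u)\cap I|+\sum_{w\in I'}d_{G'}(w)<|V(C)|+|G'|=|G|. \qquad\square$$

**Lemma 3.** *If a graph $G$ satisfies $(*)$, then every partition of $V(G)$ into $p(G)$ weak cycles is a 2-factor.*

*Proof.* We first show the following.

> **(3)** If $U\subseteq V(G)$ is partitioned into $q$ weak cycles, and $v\notin U$ has at most one neighbour outside $U$, then $U\cup\{v\}$ can be partitioned into at most $q$ weak cycles.

Let $A=N(v)\cap U$. The successor map permutes $U$, so the set $\{v\}\cup\{x^+:x\in A\}$ has $|A|+1\ge d(v)$ elements. By $(*)$, it is not independent. If $v$ is adjacent to $x^+$ for some $x\in A$, insert $v$ after $x$.

Otherwise, $x^+y^+$ is an edge for some distinct $x,y\in A$. Cut the one or two weak cycles containing $x$ and $y$ immediately after $x$ and immediately after $y$. This splits their vertices into two disjoint paths, each possibly a single vertex. The paths start at $x^+$ and $y^+$, and end at $x$ and $y$ in some order. Join their first vertices by the edge $x^+y^+$, and join both last vertices to $v$. The resulting cycle replaces the one or two weak cycles that were cut. This proves (3).

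Now suppose that a partition of $V(G)$ into $p(G)$ weak cycles has a member $D$ with at most two vertices. Starting from $U=V(G)\setminus V(D)$, apply (3) to each vertex of $D$ in turn. This partitions $V(G)$ into at most $p(G)-1$ weak cycles, a contradiction. $\square$

*Proof of Theorem 1.* Take $I$ from Lemma 2. If $|I|\ge k+1$, then any $k+1$ of its vertices have degree sum less than $n$, contrary to $\sigma_{k+1}(G)\ge n$. Hence $p(G)\le|I|\le k$. By Lemma 3, $G$ has a 2-factor with $p(G)$ cycles. $\square$

## 3. Graphs that may contain claws

Kashima [4, Corollary 9] deduced from Theorem 1 that every claw-free graph with $\delta(G)\ge\alpha(G)+1$ has a 2-factor with at most $\alpha(G)$ cycles. Our proof shows that claw-freeness is not needed for this.

**Corollary 4.** *Every graph $G$ satisfying $(*)$, and in particular every graph with $\delta(G)\ge\alpha(G)+1$, has a 2-factor with at most $\alpha(G)$ cycles.*

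*Proof.* In Lemma 2, claw-freeness is used only to bound the degree sum. The same induction therefore gives an independent set of size at least $p(G)$ in every graph, which is Pósa's bound $p(G)\le\alpha(G)$. Now apply Lemma 3. $\square$

Corollary 4 is the case $k\ge\alpha(G)$ of Kashima's conjecture for general graphs. We do not settle the full conjecture. Lemma 2 itself fails for general graphs: $K_{2,4}$ has six vertices and $p(K_{2,4})=3$, but every three independent vertices in it have degree sum $6$.

## References

1. D. Fronček, Z. Ryjáček and Z. Skupień, On traceability and 2-factors in claw-free graphs, *Discuss. Math. Graph Theory* **24** (2004), 55–71.
2. R. J. Gould and E. A. Hynds, A note on cycles in 2-factors of line graphs, *Bull. Inst. Combin. Appl.* **26** (1999), 46–48.
3. M. Kashima, New type degree conditions for a graph to have a 2-factor, arXiv:2503.18409 (2025).
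4. M. Kashima, Degree sum conditions and a 2-factor with a bounded number of cycles in claw-free graphs, arXiv:2504.08268 (2025).
5. M. Kouider and Z. Lonc, Covering cycles and $k$-term degree sums, *Combinatorica* **16** (1996), 407–412.
6. T. Niessen, Minimum degree, independence number and regular factors, *Graphs Combin.* **11** (1995), 367–378.
7. L. Pósa, On the circuits of finite graphs, *Magyar Tud. Akad. Mat. Kutató Int. Közl.* **8** (1963), 355–361.
8. L. Pósa, Hamiltonian circuits in random graphs, *Discrete Math.* **14** (1976), 359–364.
9. Z. Ryjáček, On a closure concept in claw-free graphs, *J. Combin. Theory Ser. B* **70** (1997), 217–224.
10. Z. Ryjáček, A. Saito and R. H. Schelp, Closure, 2-factors, and cycle coverings in claw-free graphs, *J. Graph Theory* **32** (1999), 109–117.
11. Z. Liu, C. Yang and Q. Zeng, Paths and cycles through independent sets and their neighbours, arXiv:2612.12632 (2026).
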